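\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\lin}[1]{\langle #1 \rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Jn}{Join}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\title[Dual defective cubic hypersurfaces]
{Dual defective cubic hypersurfaces:\\ counterexamples and a corrected trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

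\begin{document}

\begin{abstract}
  We show that Furukawa's trichotomy for complex cubic hypersurfaces
  with positive dual defects is false in $\PN$ for every $N \geq 6$.
  We give a short proof of a corrected trichotomy, valid in all dimensions.
  We also prove the original statement when the dual variety
  has dimension at most $3$, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$, and hypersurfaces are irreducible and reduced.
The Gauss map $\gamma: X \dashrightarrow X^*$ of a hypersurface $X \subset \PN$
assigns to a smooth point $x$ its tangent hyperplane $\TT_xX$,
a point of the dual variety $X^*$.
For general $x$, the \emph{contact locus}
$F_x := \overline{\gamma^{-1}(\gamma(x))}$ is a linear variety
\cite[I, Theorem~2.3(c)]{Za}.
Its dimension $\delta_X = N-1-\dim X^*$ is the \emph{dual defect} of $X$.
When $X$ is a cubic, it contains every line through two of its singular points,
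and so it contains the secant variety $\Sec(\Sing(X))$.

Cubics with $\delta_X > 0$ and smooth dual variety are covered by
F.~L.~Zak's classification \cite[IV, \S5]{Za}.
R.~Gondim and F.~Russo \cite{GR} classified cubics with vanishing Hessians for $N \leq 6$,
and T.~Fassarella, V.~Ferrer, and R.~Gondim \cite{FFG}
treated dual defective cubics in $\PP^4$.

J.-M.~Hwang \cite{Hw} studied the intersection
\[
  \Sigma_x := F_x \cap \Sing(X)
\]
in order to characterize the secant varieties of Severi varieties.
Continuing this work, B.~Fu, Y.~Jeong, and F.~L.~Zak \cite[Theorem~2.9]{FJZ} proved that
a dual defective cubic has vanishing Hessian
if $\Sing(X)$ is smooth and $X \neq \Sec(\Sing(X))$.

K.~Furukawa \cite[Theorem~1.1]{Fu} stated a structure theorem
with no smoothness hypothesis. It asserts that every cubic hypersurface $X$
with $\delta_X > 0$, other than a cone, satisfies exactly one of three conditions:
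\begin{enumerate}
\item[(I)] $X$ is the secant variety of an irreducible component of $\Sing(X)$.
\item[(II)] $X = \Jn(Q_1,Q_2)$, where each $Q_i$ is a smooth quadric hypersurface
  in its linear span $\lin{Q_i}$, and the two spans meet in a single point,
  which lies on both quadrics.
\item[(III)] Some linear variety $P \subset X$ with $\dim P > \delta_X$
  contains $\Sigma_x$ for general $x \in X$.
\end{enumerate}
It also asserts that (II) implies $\delta_X = 1$ and that
(III) implies $X \neq \Sec(\Sing(X))$.

These two implications are correct. The trichotomy itself
\emph{cannot be proved as stated, because it is false}, in two independent ways.

\begin{thm}\label{thm:false}
  There exist cubic hypersurfaces $X \subset \PN$ with $\delta_X > 0$
  which are not cones and satisfy none of \textnormal{(I), (II), (III)}:
  \begin{enumerate}
  \item[\textnormal{(a)}] for every $N \geq 6$, with $X = \Sec(\Sing(X))$ and $\dim X^* = N-2$;
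  \item[\textnormal{(b)}] for every $N \geq 12$, with $X \neq \Sec(\Sing(X))$.
  \end{enumerate}
\end{thm}

The smallest example is the join of a quadric surface and a Veronese surface in $\PP^6$.
Part (b) also refutes the weaker dichotomy given in the abstract of \cite{Fu}.
We have not found these failures recorded in the literature.
In place of the trichotomy we prove the following.

\begin{thm}\label{thm:main}
  A cubic hypersurface $X \subset \PN$ with $\delta_X > 0$ which is not a cone
  satisfies exactly one of \textnormal{(I)} and the two conditions below.
  \begin{enumerate}
  \item[\textnormal{(II*)}] $X$ is the join of two distinct irreducible components of $\Sing(X)$.
  \item[\textnormal{(III*)}] For general $x \in X$, the set $\Sigma_x$ is a $(\delta_X-1)$-plane,
    and $F_x$ lies in a linear variety $P_x \subset X$ with $\dim P_x > \delta_X$.
  \end{enumerate}
  The last condition holds if and only if $X \neq \Sec(\Sing(X))$.

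  If moreover $\dim X^* \leq 3$, for instance if $N \leq 5$, then $X$ satisfies exactly one
  of the original conditions \textnormal{(I), (II), (III)}.
\end{thm}

So in general the two components need not be quadrics,
and the linear variety has to move with $x$.
By Theorem~\ref{thm:false}(a), the bounds $\dim X^* \leq 3$ and $N \leq 5$ are sharp.
We do not know whether $12$ is the least possible value in Theorem~\ref{thm:false}(b).

The proof of Theorem~\ref{thm:main} is linear algebra with the trilinear form of $X$.
It uses the linearity of $F_x$ and generic smoothness (including Terracini's lemma),
but no result of \cite{Fu}, no hyperplane sections, and no induction.

In \S\ref{sec:contact}, we describe $\Sigma_x$ and study the case $X = \Sec(\Sing(X))$.
In \S\ref{sec:Z}, we study the case $X \neq \Sec(\Sing(X))$.
Each of these sections contains one of the counterexamples.
The two theorems are deduced in \S\ref{sec:proofs}.

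\section{Contact loci, singular points, and joins}\label{sec:contact}

Let $X \subset \PN = \PP(V)$ be defined by an irreducible cubic form $f$,
and put $\delta = \delta_X$.
We write $\hat{A} \subset V$ for the affine cone over $A \subset \PN$,
and use the same letter for a nonzero vector and the point it defines.
The cone over $\Jn(A,B)$ is the closure of $\hat{A}+\hat{B}$, and $\Sec(A) = \Jn(A,A)$.

We write the symmetric trilinear form of $f$ as a product $uvw$, so that $f(x) = x^3$,
and we denote by $uv \in V^*$ the linear form $w \mapsto uvw$.
A point $x$ is singular on $X$ if and only if $x^2 = 0$.
At a smooth point we have $\gamma(x) = [x^2]$, and the tangent space of $\hat{X}$ is
$T_x = \{ v \in V \mid x^2v = 0 \}$.
The cubic $X$ is a cone if and only if the partial derivatives of $f$ are linearly dependent,
that is, the quadratic form $x \mapsto vx^2$ is zero for some $v \neq 0$.

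\begin{rem}\label{rem:tangent}
  Let $S \subset \Sing(X)$ be a subvariety, and let $T$ be the tangent space of $\hat{S}$
  at a smooth point $z$. Differentiating $z^2 = 0$ gives $zT = 0$.
  Since tangent lines are limits of secant lines, we also have
  $\PP(T) \subset \Sec(S) \subset X$.
\end{rem}

\subsection{The quadric in a contact locus}

The following description is known; compare
\cite[Propositions~4.2 and~5.2]{Hw} and \cite[\S2]{FJZ}. Set
\[
  K_x = \{ v \in V \mid xv = 0 \},
\]
the kernel of the Hessian matrix of $f$ at $x$.

\begin{lem}\label{lem:q}
  For general $x \in \hat{X}$ we have $\hat{F}_x = \CC x \oplus K_x$,
  and there is a symmetric bilinear form $q$ on $\hat{F}_x$ such that
  \[
    uv = q(u,v)\, x^2 \qquad (u,v \in \hat{F}_x).
  \]
  In particular, $\dim K_x = \delta$, and $\Sigma_x$ is the quadric defined by $q$.
  If $x \notin \Sec(\Sing(X))$, then $\Sigma_x = \PP(K_x)$.
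\end{lem}

\begin{proof}
  The linear space $\hat{F}_x$ is its own tangent space at $x$.
  By generic smoothness, it consists of the vectors $v \in T_x$ killed by $d\gamma$,
  that is, those with $xv \in \CC x^2$.
  Here the condition $v \in T_x$ is automatic, since $xv = cx^2$ gives $x^2v = cx^3 = 0$.
  As $xv = cx^2$ means $v - cx \in K_x$, we obtain $\hat{F}_x = \CC x \oplus K_x$.

  Since $\gamma$ is constant on a dense subset of $F_x$, we have $v^2 \in \CC x^2$
  for all $v \in \hat{F}_x$. Polarizing gives $q$, with $q(x,x) = 1$ and $q(x,K_x) = 0$.
  If $q$ vanishes on $K_x$, then $\Sigma_x = \PP(K_x)$.
  Otherwise choose $v \in K_x$ with $q(v,v) = -1$.
  Then $x+v$ and $x-v$ are singular points, so $x \in \Sec(\Sing(X))$.
\end{proof}

\subsection{Joins of components of the singular locus}

The set $\Sec(\Sing(X))$ is the union of the joins of pairs
of irreducible components of $\Sing(X)$.
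If it equals $X$, then $X$ is one of these joins.
Codimensions below are taken in $\PN$.

\begin{prop}\label{prop:join}
  Let $X = \Jn(S_1,S_2)$, where $S_1,S_2$ are irreducible components of $\Sing(X)$,
  possibly equal. Then the following hold.
  \begin{enumerate}
  \item[\textnormal{(a)}] A general $x \in X$ lies on a line through two points of $\Sigma_x$.
  \item[\textnormal{(b)}] The set $\{S_1,S_2\}$ is determined by $X$.
  \item[\textnormal{(c)}] $\codim S_1 + \codim S_2 = \dim X^* + 4$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write a general $x \in \hat{X}$ as $a_1+a_2$ with $(a_1,a_2)$ general in
  $\hat{S}_1 \times \hat{S}_2$.
  Then $S_i$ is the only component of $\Sing(X)$ through $a_i$.
  By Terracini's lemma $T_x = T_1+T_2$,
  where $T_i$ is the tangent space of $\hat{S}_i$ at $a_i$. From
  \[
    xa_1 = xa_2 = a_1a_2 = \tfrac12 x^2
  \]
  we get $a_1,a_2 \in \Sigma_x$ and $q(a_1,a_2) = \frac12$. This proves (a).

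  It follows that the quadric $\Sigma_x$ has rank at least $2$ and is smooth at $a_1$ and $a_2$.
  It is either irreducible, or the union of a hyperplane through $a_1$
  and a hyperplane through $a_2$.
  Its component through $a_i$ lies in $S_i$ and in no other component of $\Sing(X)$.
  Thus $S_1,S_2$ are exactly the components of $\Sing(X)$
  which contain a component of $\Sigma_x$. This proves (b).

  Let $a_i^{\perp} \subset \hat{F}_x$ be the orthogonal space of $a_i$ for $q$.
  It is the tangent space of $\hat{\Sigma}_x$ at $a_i$, so $a_i^{\perp} \subset T_i$.
  Conversely, if $v \in T_1 \cap T_2$, then $a_1v = a_2v = 0$ by Remark~\ref{rem:tangent}.
  Hence $v \in K_x \subset \hat{F}_x$, and $v$ is orthogonal to $a_1$ and $a_2$.
  Therefore $T_1 \cap T_2 = a_1^{\perp} \cap a_2^{\perp}$, which has dimension $\delta-1$.
  As $T_1+T_2$ is a hyperplane of $V$,
  \[
    \codim S_1 + \codim S_2 = 1 + (N+2-\delta) = \dim X^* + 4. \qedhere
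  \]
\end{proof}

Next we examine the condition (II). The equation in the following proof
is that of \cite[Example~2.20]{Fu}.

\begin{lem}\label{lem:II}
  If $X$ satisfies \textnormal{(II)}, then $Q_1,Q_2$ are distinct irreducible
  components of $\Sing(X)$, and $\delta = 1$.
  Moreover, $\lin{S} \subset X$ for every irreducible subvariety $S \subset \Sing(X)$.
\end{lem}

\begin{proof}
  The two quadrics together span $\PN$, so $N = \dim Q_1 + \dim Q_2 + 2$.
  We can choose coordinates $(x_0,y_1,y_2,u,v)$, with $u$ and $v$ vectors, such that
  \[
    Q_1 = \{ y_2 = 0,\ v = 0,\ x_0y_1 = \textstyle\sum u_i^2 \}, \quad
    Q_2 = \{ y_1 = 0,\ u = 0,\ x_0y_2 = \textstyle\sum v_j^2 \}.
  \]
  The cubic $x_0y_1y_2 - y_2 \sum u_i^2 - y_1 \sum v_j^2$ is singular along both quadrics.
  So it vanishes on their join and is an equation of $X$.
  Its irreducibility gives $\dim Q_i \geq 1$.
  Its partial derivatives show that a singular point with $y_i \neq 0$ lies on $Q_i$.
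  Hence each $Q_i$ is a component of $\Sing(X)$,
  and Proposition~\ref{prop:join}(c) gives $\dim X^* = N-2$.
  Finally, $\Sing(X)$ is covered by the linear varieties
  $\lin{Q_1}$, $\lin{Q_2}$, and $\{y_1 = y_2 = 0\}$, all of which lie in $X$.
\end{proof}

\begin{prop}\label{prop:II}
  If $X$ is not a cone, satisfies \textnormal{(II*)}, and has $\dim X^* \leq 3$,
  then $X$ satisfies \textnormal{(II)}.
\end{prop}

\begin{proof}
  Let $X = \Jn(S_1,S_2)$ as in (II*).
  By Proposition~\ref{prop:join}(c) we may assume $\dim S_1 \geq N-3$,
  and by (b) the variety $L = \Sec(S_1)$ has dimension at most $N-2$.
  A vertex of $S_1$ would be a vertex of $X$.
  So for every $a \in S_1$ we have $S_1 \subsetneq \Jn(a,S_1) \subset L$,
  which forces $\Jn(a,S_1) = L$.
  The vertices of $L$ form a linear variety, and we have just seen that it contains $S_1$.
  Hence $L$ is an $(N-2)$-plane, and $S_1$ is a hypersurface in $L$ which has no vertex.

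  Take coordinates $(s,t,y)$, with $y$ a vector, such that $L = \{s = t = 0\}$.
  The set $L \cap \Sing(X)$ is cut out by the quadratic forms $f_s|_L$ and $f_t|_L$.
  They are not both zero, since $S_1$ is a component of $\Sing(X)$.
  Thus $S_1$ is a smooth quadric, given by $(y,y) = 0$
  for a nondegenerate symmetric bilinear form $(\ ,\ )$.
  After a linear change of $s,t$ we have $f_s|_L = (y,y)$ and $f_t|_L = 0$, so that
  \[
    f = s\,(y,y) + 2\,(y,\ s^2e_0 + st\,e_1 + t^2e) + g(s,t)
  \]
  with constant vectors $e_0,e_1,e$ and a binary cubic $g$.
  Taking $y+se_0+te_1$ as the new $y$, we may assume $e_0 = e_1 = 0$.

  Since $X$ lies in no hyperplane, the ratio $t/s$ is a nonconstant rational function on $S_2$.
  At a point of $S_2$ with $s = 1$, the vanishing of the $y$-derivatives of $f$
  gives $y = -t^2e$. Then $f = 0$ becomes
  \[
    g(1,t) = (e,e)\,t^4 .
  \]
  This holds for infinitely many $t$, so $g = 0$ and $(e,e) = 0$.
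  Also $e \neq 0$, because $f$ is irreducible.
  Therefore $S_2$ is the smooth conic $\{[s^2 : st : -t^2e]\}$.
  Its plane meets $L$ only at $[0:0:e]$, which lies on both $S_1$ and $S_2$.
\end{proof}

\subsection{The join of a quadric and a Veronese surface}

\begin{ex}\label{ex:join}
  Let $N \geq 6$. As coordinates on $\PN$ take the six entries of a symmetric matrix
  $A = (a_{ij})_{0 \leq i,j \leq 2}$ and a vector $w = (w_1,\dots,w_{N-5})$.
  Put $\omega = \sum w_i^2$, and let $X$ be defined by
  \[
    f = \det A - a_{00}\,\omega .
  \]
  As a polynomial in $a_{00}$, the form $f$ is linear. Its leading coefficient
  $a_{11}a_{22}-a_{12}^2-\omega$ is irreducible and involves $w$,
  while its constant term is nonzero and does not involve $w$. So $f$ is irreducible.
  Up to constant factors, its partial derivatives are the entries of
  \begin{equation}\label{eq:sing}
    \adj A - \diag(\omega,0,0) \qquad \text{and} \qquad a_{00}\,w ,
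  \end{equation}
  where $\adj A$ is the adjugate matrix.
  These $N+1$ quadrics are linearly independent, so $X$ is not a cone.
  They vanish on the quadric and the Veronese surface
  \[
    S_1 = \{ a_{00} = a_{01} = a_{02} = 0,\ a_{11}a_{22}-a_{12}^2 = \omega \}, \qquad
    S_2 = \{ w = 0,\ \rk A = 1 \}.
  \]

  We claim that $X = \Jn(S_1,S_2)$. Let $(A,w) \in \hat{X}$ with $a_{00} \neq 0$,
  and let $B = (a_{0i}a_{0j}/a_{00})_{i,j}$, a matrix of rank one. Then
  \[
    A - B = \begin{pmatrix} 0 & 0 \\ 0 & C \end{pmatrix}
    \quad \text{and} \quad 0 = f(A,w) = a_{00}(\det C - \omega)
  \]
  for a symmetric $2 \times 2$ matrix $C$.
  So $(A,w) = (A-B,w) + (B,0) \in \hat{S}_1+\hat{S}_2$, as claimed.

  By \eqref{eq:sing}, a singular point with $a_{00} \neq 0$ lies on $S_2$.
  A singular point with $\omega \neq 0$ has $a_{00} = 0$, and it has
  $a_{01} = a_{02} = 0$ because $A \adj A$ is diagonal; so it lies on $S_1$.
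  Thus $S_1,S_2$ are components of $\Sing(X)$, of codimensions $4$ and $N-2$.
  Proposition~\ref{prop:join}(c) gives $\dim X^* = N-2$, that is, $\delta = 1$.

  Now each of the three conditions fails.
  \begin{itemize}
  \item Every component of $\Sing(X)$ lies in $\{a_{00} = 0\}$ or in $\{w_1 = 0\}$,
    and so does its secant variety. Hence (I) fails.
  \item The form $f$ does not vanish on $\lin{S_2} = \{w = 0\}$.
    Hence (II) fails, by Lemma~\ref{lem:II}.
  \item By Proposition~\ref{prop:join}(a), a linear variety containing the general $\Sigma_x$
    contains $X$, and so equals $\PN$. Hence (III) fails.
  \end{itemize}
\end{ex}

\begin{rem}
  The proofs for (II) and (III) in \cite{Fu} both rest on \cite[Proposition~2.15]{Fu},
  which fails for this example.
  In the notation used there, take $N = 6$, $Z_1 = S_2$, and $z = (vv^{\mathsf T},0)$
  with $v \in \CC^3$ general.
  Then $X_z = \Jn(z,S_1)$ lies in a $4$-plane.
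  For general $x \in X_z$, the section $S_2 \cap \TT_xX$ is the image
  of a general pair of lines through $v$ in $\PP^2$, so these sections sweep out $S_2$.
  The proposition would then give $S_2 \subset X_z$, although $S_2$ spans a $5$-plane.

  The unjustified step in its proof is the assertion that a component of
  $\rho^{-1}(\varphi^{-1}(x))$ through a prescribed point maps onto a component of
  $\varphi^{-1}(x)$. Such a component may instead be contracted by $\rho$ to the point $(x,x)$.
\end{rem}

\section{The locus swept out by the singular points on contact loci}\label{sec:Z}

In this section, $X$ is a cubic with $\delta > 0$ which is not a cone,
and $X \neq \Sec(\Sing(X))$.
We use the locus $Z$ considered in \cite{Fu} and \cite{FJZ}.

\begin{defn}
  Let $U \subset \hat{X}$ be a dense open set of smooth points outside $\Sec(\Sing(X))$
  on which Lemma~\ref{lem:q} holds. Then
  \[
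    \Gamma = \{ (x,z) \in U \times V \mid xz = 0 \}
  \]
  is a vector bundle of rank $\delta$ over $U$, with fibers $K_x = \hat{\Sigma}_x$.
  The closure of its image under $(x,z) \mapsto z$
  is the cone over an irreducible variety $Z \subset \Sing(X)$.
\end{defn}

\subsection{Linear varieties through a contact locus}

\begin{prop}\label{prop:W}
  Let $(x,z) \in \Gamma$ be general, and let $P_x$ be the linear span of $x$
  and the embedded tangent space $\TT_zZ$. Then the following hold.
  \begin{enumerate}
  \item[\textnormal{(a)}] $F_x \subset P_x \subset X$ and $\dim P_x = \dim Z + 1 > \delta$.
  \item[\textnormal{(b)}] The quadratic form $v \mapsto zv^2$ has rank at most
    $\frac12 \dim X^* + 1$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $T$ be the tangent space of $\hat{Z}$ at $z$, and let $W = \CC x + T = \hat{P}_x$.
  Since $z \in K_x \subset \hat{Z}$, we have $K_x \subset T$, and so $F_x \subset P_x$.
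  By Remark~\ref{rem:tangent}, $f$ vanishes on $T$ and $x \notin T$.
  In particular $\dim P_x = \dim Z + 1$.
  If this number were $\delta$, every fiber of $\Gamma$ would equal $\hat{Z}$.
  Then $zV = 0$, since $U$ spans $V$, and $X$ would be a cone. So $\dim P_x > \delta$.

  A tangent vector $(v,w)$ to $\Gamma$ at $(x,z)$ satisfies $zv + xw = 0$.
  The tangent space of $\Gamma$ maps onto $T_x$, and by generic smoothness also onto $T$.
  This gives an equality of subspaces of $V^*$:
  \begin{equation}\label{eq:key}
    xT = zT_x .
  \end{equation}
  We have $zW = 0$, because $zx = 0$ and $zT = 0$.
  So by \eqref{eq:key} every linear form in $xT$ vanishes on $W$.
  Together with $x^3 = 0$, this yields
  \begin{equation}\label{eq:iso}
    xuu' = 0 \qquad (u,u' \in W).
  \end{equation}
  Hence $(cx+w)^3 = w^3 = 0$ for $c \in \CC$ and $w \in T$, which proves (a).

  The bilinear form $(u,u') \mapsto xuu'$ is nondegenerate on $V/K_x$,
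  a space of dimension $N+1-\delta = \dim X^* + 2$.
  By \eqref{eq:iso}, the subspace $W/K_x$ is totally isotropic. Therefore
  \[
    \dim zV \leq \dim zT_x + 1 = \dim xT + 1 = \dim W/K_x \leq \tfrac12 (\dim X^* + 2),
  \]
  which is (b).
\end{proof}

\begin{prop}\label{prop:III}
  We have $\dim \lin{Z} > \delta$. If $\dim X^* \leq 3$, then $\lin{Z} \subset X$,
  and so \textnormal{(III)} holds with $P = \lin{Z}$.
\end{prop}

\begin{proof}
  Let $E \subset V$ be the span of $\hat{Z}$.
  By Proposition~\ref{prop:W}(a), $\dim E \geq \delta+1$.
  Suppose that equality holds, and choose linearly independent $z_1,z_2 \in E$.
  For $x \in U$, the space $K_x$ is a hyperplane of $E$, so $xz_1 \wedge xz_2 = 0$.
  This equation is quadratic in $x$, and no quadric contains $X$; thus it holds on all of $V$.
  Contracting it with $x$ gives $g_1\,dg_2 = g_2\,dg_1$, where $g_i(x) = z_ix^2$.
  So $g_1,g_2$ are linearly dependent and $X$ is a cone, a contradiction.

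  Now let $\dim X^* \leq 3$, and let $z \in \hat{Z}$ be general.
  By Proposition~\ref{prop:W}(b), the form $v \mapsto zv^2$ has rank at most $2$,
  so it is a product of two linear forms.
  It vanishes on $\hat{Z}$, because $v^2 = 0$ there.
  As $Z$ is irreducible, one of the two factors vanishes on $\hat{Z}$, and hence on $E$.
  Thus $zv^2 = 0$ for all $v \in E$.
  Since the general points $z \in \hat{Z}$ span $E$, we conclude that $v^3 = 0$ for all $v \in E$.
\end{proof}

\subsection{A cubic which does not contain $\lin{Z}$}

\begin{ex}\label{ex:span}
  Let $N \geq 12$. Take coordinates
  $s,t,a,b$, $y_0,\dots,y_4$, $w_1,\dots,w_4$ on $\PN$,
  together with $u_1,\dots,u_{N-12}$ if $N > 12$. Let $X$ be defined by
  \[
    f = h(y) + \sum_{i=1}^4 w_i(ty_{i-1}-sy_i) + as^2 + bt^2 + \sum_l u_l^3,
    \qquad
    h(y) = \begin{vmatrix} y_0&y_1&y_2 \\ y_1&y_2&y_3 \\ y_2&y_3&y_4 \end{vmatrix}.
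  \]
  The form $f$ is irreducible, since it is linear in $a$ with coefficient $s^2$
  and is not divisible by $s$.
  Write $h_j$ and $h_{jk}$ for the first and second partial derivatives of $h$,
  and put $w_0 = w_5 = 0$. The partial derivatives of $f$ are
  \begin{gather*}
    f_a = s^2, \qquad f_b = t^2, \qquad f_{u_l} = 3u_l^2, \\
    f_{w_i} = ty_{i-1}-sy_i, \qquad f_{y_j} = h_j(y) + tw_{j+1} - sw_j, \\
    f_s = 2as - \textstyle\sum_i w_iy_i, \qquad f_t = 2bt + \textstyle\sum_i w_iy_{i-1}.
  \end{gather*}
  Each contains a monomial that occurs in none of the others, so $X$ is not a cone.
  Since $\Sing(X) \subset \{s = 0\}$, we have $X \neq \Sec(\Sing(X))$.
  Hence (I) fails, and by Lemma~\ref{lem:II} so does (II).

  Let $x = (s,t,a,b,y,w,u) \in \hat{X}$ be general, and put $\tau = t/s$.
  We claim that $K_x$ contains a vector of the form
  \[
    z = (0,0,a',b',y',w',0) \quad \text{with} \quad
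    y' = \nu(\tau) := (1,\tau,\tau^2,\tau^3,\tau^4).
  \]
  The condition $z \in K_x$ says that each partial derivative of $f$
  has zero derivative at $x$ in the direction $z$.
  For $f_a,f_b,f_{u_l}$ this is automatic.
  With $w'_0 = w'_5 = 0$, the remaining conditions are
  \begin{gather}
    ty'_{i-1} - sy'_i = 0 \qquad (1 \leq i \leq 4), \label{eq:1} \\
    tw'_{j+1} - sw'_j = -\textstyle\sum_k h_{jk}(y)\,y'_k \qquad (0 \leq j \leq 4), \label{eq:2} \\
    2sa' = \textstyle\sum_i (w'_iy_i + w_iy'_i), \qquad
    2tb' = -\textstyle\sum_i (w'_iy_{i-1} + w_iy'_{i-1}). \label{eq:3}
  \end{gather}
  The vector $y' = \nu(\tau)$ satisfies \eqref{eq:1}.
  The left side of \eqref{eq:2} is an injective linear map $\CC^4 \to \CC^5$ in $w'$.
  By \eqref{eq:1}, its image is the hyperplane $\{ \xi \mid \sum_j y'_j\xi_j = 0 \}$.
  The right side of \eqref{eq:2} lies in this hyperplane, because
  \[
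    \sum_{j,k} h_{jk}(y)\,y'_jy'_k = 2\sum_j y_j\,h_j(y') = 0 .
  \]
  Here the first equality holds for any cubic form, and the second holds
  because the matrix $(y'_{i+j})_{0 \leq i,j \leq 2}$ has rank one.
  So \eqref{eq:2} has a solution $w'$, and then \eqref{eq:3} determines $a'$ and $b'$.
  This proves the claim. By Lemma~\ref{lem:q}, we have $\delta > 0$ and $z \in \Sigma_x$.

  Let $P$ be any linear variety which contains $\Sigma_x$ for general $x$.
  Choose three general points of $X$. They have distinct ratios $\tau_1,\tau_2,\tau_3$,
  and give vectors $z_1,z_2,z_3 \in \hat{P}$ as above.
  On $\{s = t = 0,\ u = 0\}$ we have $f = h(y)$.
  So, with the Vandermonde matrix $M = (\tau_k^{\,i})_{0 \leq i \leq 2,\, 1 \leq k \leq 3}$,
  \[
    f(z_1+z_2+z_3) = h\bigl(\nu(\tau_1)+\nu(\tau_2)+\nu(\tau_3)\bigr)
    = \det(MM^{\mathsf T}) = \prod_{k<l} (\tau_k-\tau_l)^2 \neq 0 .
  \]
  Thus $P \not\subset X$, and (III) fails.
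\end{ex}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
  Part (a) is Example~\ref{ex:join}, and part (b) is Example~\ref{ex:span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose first that $X = \Sec(\Sing(X))$.
  Then $X$ is the join of two components of $\Sing(X)$, equal or distinct.
  So (I) or (II*) holds, and Proposition~\ref{prop:join}(b) shows that only one of them does.
  By Proposition~\ref{prop:join}(a), the span of the general $\Sigma_x$
  contains the smooth point $x$.
  Hence $\Sigma_x$ is not linear, and the only linear variety containing
  $\Sigma_x$ for general $x$ is $\PN$. So neither (III*) nor (III) holds.

  Suppose next that $X \neq \Sec(\Sing(X))$. Then (I) and (II*) fail, and
  (III*) holds by Lemma~\ref{lem:q} and Proposition~\ref{prop:W}(a).
  This proves the first part of the theorem.

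  The two cases also show that (III) implies (III*),
  and Lemma~\ref{lem:II} shows that (II) implies (II*).
  When $\dim X^* \leq 3$, the converse implications are
  Propositions~\ref{prop:III} and~\ref{prop:II}.
  In that case, therefore, exactly one of (I), (II), (III) holds.
\end{proof}

\end{document}
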